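\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\op}[1]{\operatorname{#1}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On the deformations of log-canonical\\ Poisson structures of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a first order deformation of a log-canonical Poisson structure is unobstructed as soon as it is trivial on the open torus. No assumption is made on the rank, which removes the log symplectic hypothesis from the unobstructedness theorem of Lu and Matviichuk. Under an explicit condition on the monomial Casimir functions, we then determine all branches of the space of quadratic Poisson structures at a log-canonical point, in affine and projective space.\\

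{\bf Key-words:} Poisson deformation, Poisson cohomology, log-canonical bracket, obstruction

{\bf 2020 Mathematics Subject Classification:} 17B63, 53D17, 14D15
\end{abstract}

\section{Introduction}

A Poisson structure on $\C^n$ is log-canonical if it reads
\[\pi_\lambda=\sum_{i<j}\lambda_{ij}\,Y_i\w Y_j,\qquad Y_i=x_i\p_i,\]
where $\lambda$ is a skew-symmetric matrix. Many important brackets are deformations of such structures, among them the standard and Belavin--Drinfeld brackets on matrices and the elliptic brackets of Feigin and Odesskii. Deforming $\pi_\lambda$ is also one of the few known ways to find irreducible components of the space of Poisson structures in high dimension.

The formal cohomology of $\pi_\lambda$ was computed by Monnier \cite{Mo}. Matviichuk, Pym and Schedler \cite{MPS} described the deformations of log symplectic manifolds with normal crossings, and so obtained components of the space of Poisson structures on even-dimensional projective spaces. Lu and Matviichuk \cite{LM} treated deformations of $\pi_\lambda$ that are invariant under a torus $T$. They assume that $\pi_\lambda$ is $T$-log-symplectic, which means that the $T$-translates of some symplectic leaf fill an open set. Invariant first order deformations without log-canonical term are then unobstructed.

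This hypothesis excludes every nonconstant $T$-invariant monomial Casimir function. It therefore fails for the periodic Toda bracket. Liu and Voloshyn \cite{LV} have shown that it also fails for Belavin--Drinfeld brackets on matrices, unless the underlying data are aperiodic. They raise the problem of a deformation theory for structures $\pi_\lambda$ that are not $T$-log-symplectic. The aim of this work is to provide such a theory.\\

Call $\theta\in\Z^n$ a {\it smoothing weight} with {\it edge} $\{i,j\}$ if
\[\theta_i=\theta_j=-1,\qquad \theta_k\ge0\quad(k\ne i,j),\qquad
\sum_{k,l}\lambda_{kl}\theta_l\,Y_k=a(Y_i-Y_j),\quad a\neq0.\]
The bivector $\rho_\theta=x^\theta\,Y_i\w Y_j$ ($i<j$) is then a polynomial cocycle. The classes of the $\rho_\theta$ span the first order deformations that become trivial on $(\C^*)^n$. For a set $\Theta$ of smoothing weights, let $L_\Theta$ be the vector space of skew-symmetric matrices $\nu$ such that $(\nu\theta)_k=0$ whenever $\theta\in\Theta$ and $k$ is outside the edge of $\theta$.

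Our first result (Theorem \ref{main}) holds for {\it every} $\lambda$ and every finite set $\Theta$ of smoothing weights. It states that
\[\pi_\lambda+\pi_\nu+\sum_{\theta\in\Theta}c_\theta\rho_\theta\qquad(\nu\in L_\Theta)\]
is the first order part of a formal family of Poisson structures. The weights may have any degree, satisfy linear relations, share an edge or form cycles.

The second result (Theorems \ref{aff} and \ref{proj}) concerns the scheme of $T$-invariant quadratic Poisson structures, and the scheme of Poisson structures on $\PP^{n-1}$. Assume that $\lambda$ annihilates no nonzero weight of an invariant quadratic bivector. Then these schemes are reduced at $\pi_\lambda$. Their branches are smooth and, up to linear changes of variables, are among the above families. Some such condition is needed, as we show by an example.\\

The proof rests on three local facts. An obstruction is always detected near a point where at most three coordinates vanish. There, a deformation that is trivial on the torus reduces to a model that satisfies the Jacobi identity exactly. Finally, a failure of triviality at the next order has no pole along any coordinate hyperplane, so it can be subtracted. The analysis of deformations stratum by stratum, and the graph of edges, come from \cite{MPS}. Masmoudi and Poncin \cite{MP} compare regular cochains with cochains having poles, both written in a frame of commuting vector fields; Section \ref{poles} is a comparison of this kind.\\

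Sections \ref{weights} and \ref{poles} contain the cohomological computations, and Section \ref{local} the local models. The main results are proved in Sections \ref{obstr} and \ref{space}. The last section gives examples and indicates the limits of the method.

\section{Weights and differential}\label{weights}

Let $\ft$ be the span of the $Y_i$. The Laurent polyvector fields form the space
\[\cP=\bigoplus_{w\in\Z^n}\cP^w,\qquad \cP^w=x^w\textstyle\bigwedge\ft .\]
For a skew-symmetric matrix $\lambda$, put $\lambda w=\sum\lambda_{ij}w_jY_i$. Let $\iota_w$ be the contraction on $\bigwedge\ft$ with $\iota_wY_i=w_i$. With a suitable sign convention for the Schouten bracket,
\begin{equation}\label{diff}
[\pi_\lambda,x^wP]=x^w\,(\lambda w)\w P,\qquad
\iota_{w'}(\lambda w)=-\iota_w(\lambda w').
\end{equation}
In particular, $\iota_w(\lambda w)=0$.

For $J\subset\{1,\dots,n\}$, let $U_J$ be the open set where $x_k\ne0$ for all $k\notin J$. Let $\cR_J\subset\cP$ be the space of fields regular on $U_J$. The polynomial fields form $\cR=\bigcap_i\cR_{\{i\}}$. We have $\cR_J^w=0$ if $w_i\le-2$ for some $i\in J$. Otherwise
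\begin{equation}\label{reg}
\cR_J^w=x^w\Bigl(\bigwedge_{i\in J(w)}Y_i\Bigr)\w\textstyle\bigwedge\ft,
\qquad J(w)=\{i\in J:w_i=-1\}.
\end{equation}

We now fix $\lambda$ and a finite set $\Theta$ of smoothing weights. Let $B$ be the ring of formal power series on $L_\Theta$, which is a unique factorization domain. Let $\mu=\lambda+\nu$, where $\nu$ is the variable point of $L_\Theta$. The entries of $\mu$ are polynomials of degree at most one in $B$. Until the end of Section \ref{obstr}, coefficients are taken in $B$ and $d=[\pi_\mu,\cdot]$. If $\theta\in\Theta$ has edge $\{i,j\}$, then $\iota_\theta(\mu\theta)=0$ gives $\mu\theta=a_\theta(Y_i-Y_j)$, and $a_\theta$ is invertible in $B$.

More generally, we say that $w$ is {\it smoothing on $U_J$}, with edge $\{i,j\}$, if $w_k\geq-1$ for $k\in J$, $J(w)=\{i,j\}$, and $\mu w=a(Y_i-Y_j)$ with $0\ne a\in B$. The entries of $w$ outside $J$ are unrestricted.

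\begin{prop}\label{unit}
Let $w,w'\in\N\Theta$ and let $i,j,k$ be distinct. If $\mu w=a(Y_i-Y_j)$ and $\mu w'=a'(Y_j-Y_k)$ with $aa'\ne0$, then $a$ is invertible in $B$.
\end{prop}

\begin{proof}
Consider the graph on $\{1,\dots,n\}$ formed by the edges of $\Theta$. If $\theta,\theta'\in\Theta$ have edges $\{p,q\}$ and $\{q,r\}$ with $p\ne r$, then (\ref{diff}) gives
\[(1+\theta'_p)\,a_\theta=\pm(1+\theta_r)\,a_{\theta'}.\]
So in a connected component with at least three vertices, the $a_\theta$ are rational multiples of one invertible element. The coordinates of $\mu w$, and those of $\mu w'$, have sum zero on each component. Hence $i,j,k$ lie in the same component, and $a$ is a nonzero rational multiple of an invertible element.
\end{proof}

\section{Regular cochains and cochains with poles}\label{poles}

The two propositions of this section also hold, with the same proofs, if $B$ and $\mu$ are replaced by $\C$ and $\lambda$. Note that if $w_i=-1$, the map
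\[p_i(x^wP)=-x^w\,Y_i\w\iota_wP\]
is a projection of $\cP^w$ onto $\cR^w_{\{i\}}$. It commutes with $d$, since $Y_i\w\cdot$ and $\iota_w$ both anticommute with $(\mu w)\w\cdot$.

\begin{prop}\label{ker}
The map $H^2(\cR_J^w)\to H^2(\cP^w)$ is injective, unless $w$ is smoothing on $U_J$. In that case its kernel is generated by $d(x^wY_i)=d(x^wY_j)$, where $\{i,j\}$ is the edge of $w$.
\end{prop}

\begin{proof}
Let $\delta=d(x^wv)$ be a nonzero bivector regular on $U_J$. By (\ref{reg}), $w_k\ge-1$ on $J$ and $J(w)$ has at most two elements. If $J(w)$ is empty, $x^wv$ is regular on $U_J$. If $J(w)=\{i\}$, then $\delta=p_i\delta=d\,p_i(x^wv)$, and $p_i(x^wv)$ is regular on $U_J$.

If $J(w)=\{i,j\}$, then $(\mu w)\w v$ is a nonzero multiple of $Y_i\w Y_j$. As $B$ is a domain, $\mu w$ and $v$ lie in $BY_i+BY_j$. From $\iota_w(\mu w)=0$ we get $\mu w=a(Y_i-Y_j)$. Thus $w$ is smoothing on $U_J$ and $\delta=(v_i+v_j)\,d(x^wY_i)$.
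\end{proof}

\begin{prop}\label{hartogs}
A class of $H^2(\cP^w)$ that comes from $H^2(\cR^w_{\{i\}})$ for every $i$ comes from $H^2(\cR^w)$.
\end{prop}

\begin{proof}
We may assume that the class is nonzero, so that $w_i\ge-1$ for all $i$. If $w$ has no negative entry, then $\cR^w=\cP^w$. If $\mu w=0$, the differential vanishes and we use $\cR=\bigcap_i\cR_{\{i\}}$.

Suppose then that $\mu w\neq0$ and that some $w_i$ equals $-1$. The class has a representative $\tau=p_i\tau=-Y_i\w\iota_w\tau$, and $\iota_w\tau$ is a $1$-cocycle. If the coordinates of $\mu w$ were coprime, this $1$-cocycle would be a $B$-multiple of $x^w\mu w$, and $\tau$ would be exact. So the coordinates have a common non-invertible factor. Since they have degree at most one, $\mu w=\varepsilon u$ for a linear form $\varepsilon\ne0$ and a constant vector $u\ne0$.

Put $E=x^w\,u\w\ft$, a complex vector space. Then $H^2(\cP^w)=(B/\varepsilon)\otimes E$. The image of $H^2(\cR^w_J)$ is $(B/\varepsilon)\otimes E_J$, where $E_J$ consists of the elements of $E$ that are regular on $U_J$. The intersection of the $E_{\{i\}}$ consists of polynomial fields, and the claim follows.
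\end{proof}

\section{Local models}\label{local}

Introduce variables $c_\theta$, $\theta\in\Theta$, and put $\langle m\rangle=\sum m_\theta\theta$ for $m\in\N^\Theta$. By a {\it series} we always mean a formal sum
\[\sum_{m\in\N^\Theta}c^mP_m,\qquad P_m\in\cP^{\langle m\rangle}.\]
Series are stable under wedge products and brackets. The {\it order} of $c^mP_m$ is $|m|=\sum m_\theta$, and $\equiv_N$ denotes equality up to terms of order greater than $N$. The differential $d$ acts on each term separately.

A {\it gauge transformation} on $U_J$ is an operator $e^{\op{ad}\xi}$, where $\xi$ is a series of vector fields regular on $U_J$, without term of order $0$. An {\it $N$-deformation} on $U_J$ is a series $\pi$ of bivectors regular on $U_J$, with $\pi\equiv_0\pi_\mu$ and $[\pi,\pi]\equiv_N0$. We call it {\it $N$-trivial} if $g\pi\equiv_N\pi_\mu$ for a gauge transformation $g$ on the torus $U_\emptyset$.

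\subsection{The class on the torus}

Let $\pi$ be an $(N+1)$-deformation that is $N$-trivial. Then $g\pi\equiv_{N+1}\pi_\mu+\tau$, where $\tau$ is a cocycle of order $N+1$. Denote by $\op{cl}(\pi)$ the class of $\tau$ in the cohomology of $\cP$.

\begin{prop}\label{cl}
The class $\op{cl}(\pi)$ does not depend on $g$, and it vanishes if and only if $\pi$ is $(N+1)$-trivial. If $\delta$ is a cocycle of order $N+1$, then $\op{cl}(\pi+\delta)=\op{cl}(\pi)+[\delta]$.
\end{prop}

\begin{proof}
Two choices of $g$ differ by a transformation $e^{\op{ad}\xi}$ that fixes $\pi_\mu$ up to order $N$. We have
\[e^{\op{ad}\xi}\pi_\mu-\pi_\mu=\frac{e^{\op{ad}\xi}-1}{\op{ad}\xi}\,[\xi,\pi_\mu],\]
and the operator on the right is invertible. So $d\xi\equiv_N0$, and $\tau$ changes by the part of order $N+1$ of $\pm d\xi$, which is exact. An exact $\tau$ is removed by a field $\xi$ of order $N+1$. The remaining statements are immediate.
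\end{proof}

\subsection{Exact solutions}

Let $|J|\le3$. An {\it edge of $J$} is the edge of some $w\in\N\Theta$ that is smoothing on $U_J$.

\begin{prop}\label{models}
There is a $B$-module $\cM_J$ of series of bivectors, regular on $U_J$ and without term of order $0$, with the following properties.

(i) For every $\rho\in\cM_J$, the bivector $\pi_\mu+\rho$ is Poisson.

(ii) If $w=\langle m\rangle$ is smoothing on $U_J$ with edge $\{i,j\}$, then $c^md(x^wY_i)\in\cM_J$.

(iii) Suppose that $\rho\in\cM_J$ and that $\pi_\mu+\rho$ is $N$-trivial. Then $\op{cl}(\pi_\mu+\rho)$ is represented by a sum of terms $c^m\tau_m$ with $\mu\langle m\rangle=0$. Each of these terms that is regular on $U_J$ belongs to $\cM_J$.

If $J$ has no edge, in particular if $|J|=1$, we may take $\cM_J=0$.
\end{prop}

\begin{proof}
The case without edges is clear.\\

\noindent{\bf 1. $J$ has exactly one edge $\{i,j\}$.}\\

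Let $\cM_J$ consist of the series $d\xi$, where $\xi=\sum b_mc^mx^{\langle m\rangle}Y_i$, $b_m\in B$, and all the $\langle m\rangle$ are smoothing on $U_J$. Then
\[\xi=\frac{f}{x_j}\,\p_i,\qquad d\xi=f'\,\p_i\w\p_j,\]
with $f$ and $f'$ independent of $x_i$ and $x_j$. Hence $[\xi,d\xi]=0$, and $\pi_\mu+d\xi=e^{\pm\op{ad}\xi}\pi_\mu$. This bivector is Poisson and is $N$-trivial for all $N$. All three properties follow.\\

\noindent{\bf 2. $J$ has at least two edges.}\\

Say that $J=\{1,2,3\}$ and that $\theta,\theta'\in\N\Theta$ are smoothing on $U_J$, with edges $\{1,2\}$ and $\{2,3\}$. Let $\fa$ be the span of $Y_1-Y_2$ and $Y_2-Y_3$, and put
\[\sigma=(Y_1-Y_2)\w(Y_2-Y_3)=Y_1\w Y_2+Y_2\w Y_3+Y_3\w Y_1.\]
We use the same letter for the matrix of $\sigma$, so that
\[\sigma w=(w_2-w_3)Y_1+(w_3-w_1)Y_2+(w_1-w_2)Y_3.\]
In particular $\sigma\theta=-(1+\theta_3)(Y_1-Y_2)$. By Propos. \ref{unit} there is an invertible $b\in B$ such that $\eta=\mu-b\sigma$ annihilates $\theta$.

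Let $\Lambda$ be the lattice of all $w$ with $\mu w\in B\otimes\fa$. We claim that
\begin{equation}\label{eta}
\eta w=0\qquad(w\in\Lambda).
\end{equation}
Indeed, $\eta\Lambda\subset B\otimes\fa$. The forms $\iota_\theta$ and $\iota_{\theta'}$ are independent on $\fa$, since their values on the given basis are $(0,-1-\theta_3)$ and $(1+\theta'_1,0)$. By skew-symmetry both forms annihilate $\eta\theta'$, which therefore vanishes. By skew-symmetry again, they annihilate every $\eta w$. This proves (\ref{eta}).

Let $\cO$ be the ring of series of functions with weights in $\Lambda$. By (\ref{diff}) and (\ref{eta}), $\pi_\eta$ commutes with $\cO\otimes\bigwedge\ft$. Put $\Delta=x_1x_2x_3$ and
\[\op{Jac}(F)=\p_1F\,\p_2\w\p_3+\p_2F\,\p_3\w\p_1+\p_3F\,\p_1\w\p_2.\]
This bivector is Poisson for every $F$, the other variables being parameters. Moreover,
\begin{equation}\label{jac}
\op{Jac}(\Delta x^w)=x^w\bigl((1+w_1)Y_2\w Y_3+(1+w_2)Y_3\w Y_1+(1+w_3)Y_1\w Y_2\bigr).
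\end{equation}
Let $\cM_J$ consist of those $\op{Jac}(\Delta f)$ that are regular on $U_J$, where $f\in\cO$ and $f\equiv_00$. The bivector
\begin{equation}\label{model}
\pi_\mu+\op{Jac}(\Delta f)=\pi_\eta+\op{Jac}\bigl(\Delta(b+f)\bigr)
\end{equation}
is a sum of two commuting Poisson bivectors, which gives (i). A weight that is smoothing on $U_J$ lies in $\Lambda$, and exactly one coefficient in (\ref{jac}) is then nonzero. This gives (ii).

To prove (iii), consider the substitution $x_1\mapsto x_1(1+f/b)$, which fixes the other variables and sends $b\Delta$ to $\Delta(b+f)$. It preserves $x_1\cO$, so its logarithm is a field $\xi\in\cO Y_1$ without term of order $0$. The transformation $e^{-\op{ad}\xi}$ fixes $\pi_\eta$ and multiplies $\p_1\w\p_2\w\p_3$ by an element of $\cO$. It therefore takes (\ref{model}) to a bivector of the form
\[\pi_\eta+h\sigma,\qquad h\in\cO,\quad h\equiv_0b.\]
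Gauge transformations generated by $\cO\otimes\fa$ preserve this form, because $\bigwedge^2\fa=\C\sigma$. If $w\in\Lambda$ and $\mu w=b\,\sigma w$ is nonzero, then $x^w\sigma=d(x^wv)$ for some $v\in B\otimes\fa$, since $b$ is invertible. We can thus remove from $h$, order by order, all terms with $\mu w\ne0$.

The differential vanishes in the weights that remain. If (\ref{model}) is $N$-trivial, Propos. \ref{cl} shows successively that $h$ has no terms of order $1,\dots,N$. The class is then represented by $h_{N+1}\sigma$, where $h_{N+1}$ is the part of $h$ of order $N+1$. Finally, $\mu w=0$ implies $\sigma w=0$, that is $w_1=w_2=w_3$. If $x^w\sigma$ is regular on $U_J$, this common value is nonnegative, and
\[x^w\sigma=\op{Jac}(\Delta x^w)/(1+w_1)\]
by (\ref{jac}). This completes the proof of (iii).
\end{proof}

\subsection{Normal form}

\begin{prop}\label{normal}
Let $|J|\le3$ and let $\pi$ be an $N$-trivial $N$-deformation on $U_J$. There are $\rho\in\cM_J$ and a gauge transformation $g$ on $U_J$ such that $g\pi\equiv_N\pi_\mu+\rho$.
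\end{prop}

\begin{proof}
This is clear for $N=0$. Assume it for $N$, and let $\pi$ be an $(N+1)$-trivial $(N+1)$-deformation. After a gauge transformation on $U_J$,
\[\pi\equiv_{N+1}\pi_\mu+\rho+\delta,\qquad \delta=\sum_{|m|=N+1}c^m\delta_m.\]
Here $\delta$ is regular on $U_J$, and it is a cocycle by property (i). The model $\pi_\mu+\rho$ is $N$-trivial, and Propos. \ref{cl} gives $[\delta]=-\op{cl}(\pi_\mu+\rho)$.

If $\mu\langle m\rangle=0$, there are no nonzero coboundaries of weight $\langle m\rangle$. So $\delta_m=-\tau_m$, and $c^m\delta_m\in\cM_J$ by (iii). If $\mu\langle m\rangle\ne0$, then $\delta_m$ is exact in $\cP$ by (iii). By Propos. \ref{ker} and (ii), $c^m\delta_m$ is then the sum of an element of $\cM_J$ and a coboundary of $\cR_J$. We add the elements of $\cM_J$ to $\rho$, and remove the coboundaries by a gauge transformation on $U_J$ of order $N+1$.
\end{proof}

\section{Vanishing of the obstructions}\label{obstr}

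\begin{theo}\label{main}
Let $\lambda$ be any skew-symmetric matrix and $\Theta$ any finite set of smoothing weights. There is a formal family of Poisson structures
\[\pi_\Theta(\nu,c)=\pi_{\lambda+\nu}+\sum_{\theta\in\Theta}c_\theta\rho_\theta+\sum_{|m|\ge2}c^m\pi_m(\nu),\qquad\nu\in L_\Theta,\]
where $\pi_m(\nu)$ is a polynomial bivector of weight $\langle m\rangle$ with coefficients in $B$. On $(\C^*)^n$ it is formally gauge equivalent to $\pi_{\lambda+\nu}$.
\end{theo}

\begin{proof}
Since $a_\theta$ is invertible, $\rho_\theta$ is exact in $\cP$. So $\pi_\mu+\sum c_\theta\rho_\theta$ is a $1$-trivial $1$-deformation on $\C^n$. Let $\pi$ be an $N$-trivial $N$-deformation on $\C^n$, with $N\ge1$. We correct its terms of order $N+1$ in two steps.\\

\noindent{\bf 1. The Jacobi identity.}\\

Let $\omega=\sum c^m\omega_m$ be the part of order $N+1$ of $[\pi,\pi]$. If $|J|\le3$, Propos. \ref{normal} provides a Poisson bivector $\pi'=g^{-1}(\pi_\mu+\rho)$ on $U_J$ with $\pi'\equiv_N\pi$. If $\delta$ is the part of order $N+1$ of $\pi'-\pi$, then $\omega+2d\delta=0$. Thus every $\omega_m$ is exact in $\cR_J$.

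Suppose that $\omega_m\ne0$ and put $w=\langle m\rangle$. As $\omega_m$ is a polynomial trivector, all entries of $w$ are at least $-1$, and $J=\{i:w_i=-1\}$ has at most three elements. For this $J$ we have $\cR_J^w=\cR^w$. So $\omega$ is exact in $\cR$. After adding polynomial terms of order $N+1$, we may assume that $\pi$ is an $(N+1)$-deformation.\\

\noindent{\bf 2. Triviality on the torus.}\\

For each $i$ we have $\cM_{\{i\}}=0$. By Propos. \ref{normal}, the class $\op{cl}(\pi)$ can be computed with a gauge transformation on $U_{\{i\}}$. It therefore comes from $\cR_{\{i\}}$. By Propos. \ref{hartogs}, it is represented by a polynomial cocycle $\delta'$ of order $N+1$. Then $\pi-\delta'$ is an $(N+1)$-trivial $(N+1)$-deformation on $\C^n$.\\

At each stage both $\pi$ and the trivializing transformation change only in orders greater than $N$. They therefore converge formally.
\end{proof}

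\begin{cor}
Let $\pi_1$ be a polynomial $2$-cocycle of a log-canonical structure $\pi_\lambda$. If $\pi_1$ is exact on $(\C^*)^n$, there is a formal Poisson deformation $\pi_\lambda+t\pi_1+t^2\pi_2+\cdots$ with polynomial terms.
\end{cor}

\begin{proof}
By Propos. \ref{ker}, $\pi_1$ is a finite combination of the $\rho_\theta$ plus a polynomial coboundary. Specialize Theorem \ref{main} and apply a gauge transformation.
\end{proof}

\begin{cor}
Suppose that $\langle m\rangle$ has a negative entry for every nonzero $m\in\N^\Theta$. Then $\pi_\Theta(0,c)$ is polynomial in $c$, and hence is a Poisson structure on $\C^n$ for every $c\in\C^\Theta$.
\end{cor}

\begin{proof}
If $\pi_m\ne0$, all entries of $\langle m\rangle$ are at least $-1$. If there were infinitely many such $m$, Dickson's lemma would give two distinct ones with $m\le m'$ and $\langle m\rangle\le\langle m'\rangle$ entrywise. Then $m'-m$ contradicts the assumption.
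\end{proof}

\section{The space of Poisson structures}\label{space}

From now on, coefficients are complex and $d=[\pi_\lambda,\cdot]$.

\subsection{Affine space}

Let $T$ be a subtorus of $(\C^*)^n$ that contains the homotheties. Let $\fg^p$ be the finite-dimensional space of $T$-invariant polynomial $p$-vectors, and let $Z\subset\fg^2$ be the scheme defined by $[\pi,\pi]=0$. If $T$ consists of the homotheties only, $Z$ is the scheme of all quadratic Poisson structures. We assume that
\begin{equation}\tag{H}
\lambda w\ne0\quad\text{for every nonzero weight $w$ of $\fg^2$.}
\end{equation}
This is a finite set of inequalities. It holds if $\pi_\lambda$ is $T$-log-symplectic. It also allows invariant Casimir functions $x^w$ that have a multiple pole or at least three poles.

Let $S$ be the set of $T$-invariant smoothing weights. Call $\Theta\subset S$ {\it saturated} if it contains every $\theta\in S$ such that $L_\Theta\subset L_{\{\theta\}}$. Let $r$ be the number of ordered pairs $i\ne k$ for which $x_i$ and $x_k$ have the same $T$-weight.

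\begin{theo}\label{aff}
Under (H), the formal completion of $Z$ at $\pi_\lambda$ is reduced. Its irreducible components are smooth and correspond bijectively to the saturated subsets $\Theta\subset S$. The component attached to $\Theta$ is obtained from $\pi_\Theta(\nu,c)$ by $T$-equivariant linear changes of variables, and has dimension
\[r+\dim L_\Theta+|\Theta|.\]
\end{theo}

\begin{proof}
The complex $\cP^w$ is exact when $\lambda w\ne0$. So (H) and Propos. \ref{ker} show that the space of $2$-cocycles of $\fg$ is
\[d\fg^1\oplus\textstyle\bigwedge^2\ft\oplus\bigoplus_{\theta\in S}\C\rho_\theta.\]
For $k\ne i$, an invariant field $x_k\p_i=x^wY_i$ is not closed: $\lambda w$ is nonzero and is annihilated by $\iota_w$, so it is not a multiple of $Y_i$. Hence $\dim d\fg^1=r$.

Let $I$ be the ideal of the completion of $Z$, and $\op{in}(I)$ the ideal of its lowest degree forms. The ideal $I$ is generated by the coordinates of $2d\delta+[\delta,\delta]$, where $\delta=\pi-\pi_\lambda$. So $\op{in}(I)$ contains the linear equations $d\delta=0$ and the quadratic equations $[\delta,\delta]\in d\fg^2$.

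Take a cocycle $\delta=d\xi+\pi_\nu+\sum c_\theta\rho_\theta$. The brackets $[\rho_\theta,\rho_{\theta'}]$ lie in $d\fg^2$, by Theorem \ref{main} applied to $S$. Modulo $d\fg^2$ we therefore have
\[[\delta,\delta]=2\sum_{\theta\in S}c_\theta\,(\nu\theta)\w\rho_\theta.\]
As $d$ vanishes on $\cR^\theta$, it follows that $\op{in}(I)$ contains the ideal $I_0$ of the equations
\[d\delta=0,\qquad c_\theta\,(\nu\theta)_k=0\quad(\theta\in S,\ k\text{ outside the edge of }\theta).\]

Modulo $I_0$, the coefficient of a monomial $c^m$ with support $\Theta$ is simply a polynomial function on $d\fg^1\times L_\Theta$. So $I_0$ is the intersection of the ideals of the linear spaces
\[Q_\Theta=d\fg^1\times L_\Theta\times\C^\Theta,\qquad\Theta\subset S.\]
We have $Q_\Theta\subset Q_{\Theta'}$ exactly when $\Theta\subset\Theta'$ and $L_\Theta=L_{\Theta'}$. The maximal spaces $Q_\Theta$ are thus those with $\Theta$ saturated.

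For a saturated $\Theta$, consider the map $(\xi,\nu,c)\mapsto e^{\op{ad}\xi}\pi_\Theta(\nu,c)$, where $\xi$ runs through a complement of $\ker d$ in $\fg^1$. It is a formal immersion. Its image $Z_\Theta$ is smooth, lies in $Z$, and has tangent space $Q_\Theta$. Let $I'\supset I$ be the intersection of the ideals of these $Z_\Theta$. Then
\[I_0\subset\op{in}(I)\subset\op{in}(I')\subset\bigcap_{\Theta\text{ saturated}} I(Q_\Theta)=I_0.\]
Two nested ideals of a power series ring with the same initial ideal coincide. Hence $I=I'$, which proves the theorem.
\end{proof}

\subsection{Projective space}

Let $n\ge4$ and let $T$ be the group of homotheties. Put $E=\sum Y_i$ and ${\bf1}=(1,\dots,1)$. By the Euler sequence, the Schouten algebra of $\PP^{n-1}$ is $\fg/(E\w\fg)$. A torus-invariant Poisson structure on $\PP^{n-1}$ is induced by a unique $\pi_\lambda$ with $\lambda{\bf1}=0$. Put
\[L^0_\Theta=\{\nu\in L_\Theta:\nu{\bf1}=0\},\]
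and define saturation by means of these spaces.

\begin{theo}\label{proj}
Suppose that $\lambda{\bf1}=0$ and that (H) holds. The scheme of Poisson bivectors on $\PP^{n-1}$ is reduced at $\pi_\lambda$. Its formal branches are smooth and correspond bijectively to the saturated subsets $\Theta\subset S$. The branch attached to $\Theta$ has dimension
\[n(n-1)+\dim L^0_\Theta+|\Theta|.\]
\end{theo}

\begin{proof}
We use the familiar divergence-free lift (see \cite{Po}). The divergence acts in weight $w$ as $\iota_{w+{\bf1}}$. Since $\iota_{w+{\bf1}}E=n$, we have $\fg=\fg_0\oplus E\w\fg_0$, where $\fg_0$ is the subalgebra of divergence-free fields. So $\fg_0\simeq\fg/(E\w\fg)$. As $\lambda{\bf1}=0$, the decomposition is one of complexes.

The $\rho_\theta$ lie in $\fg_0$, we have $d\fg_0^1=d\fg^1$, and $\pi_\nu\in\fg_0$ exactly when $\nu{\bf1}=0$. The proof of Theorem \ref{aff} now applies with $L_\Theta^0$ in place of $L_\Theta$. The branches are the images in $\fg/(E\w\fg)$ of the families $e^{\op{ad}\xi}\pi_\Theta(\nu,c)$, $\nu\in L^0_\Theta$.
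\end{proof}

For log symplectic structures, where $n$ is odd and $\lambda$ has corank one, this description is due to \cite{MPS}.

\section{Examples and range of the method}

{\bf 1. Three-space.} Take $n=4$ and $\pi_\lambda=Y_1\w Y_2+Y_2\w Y_3+Y_3\w Y_1$. The monomial Casimir functions of degree zero are the powers of $x_1x_2x_3/x_4^3$, so (H) holds. There are nine smoothing weights, namely $(-1,-1,p,2-p)$ with $p=0,1,2$, and their permutations in the first three entries. The three weights with a given edge define the same plane in the three-dimensional space $L^0_\emptyset$, and the three planes meet in the line $\C\lambda$.

Theorem \ref{proj} gives five branches, of dimensions $15,17,17,17,22$. These agree with the dimensions of the cones over the components of types $(1,1,1,1)$, $(1,1,2)$ and $(1,3)$ in the classification of Cerveau and Lins Neto \cite{CL}.\\

\noindent{\bf 2. Cycles of any length.} Let $\ell\ge4$ and $n=2\ell$. Denote the coordinates by $x_i,y_i$ ($i\in\Z/\ell$) and their weights by $e_i,f_i$. Let $\Theta$ consist of the weights
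\[\theta_i=2f_i-e_i-e_{i+1}.\]
The $e_i$ and $\theta_i$ form a basis of $\Q^n$. Seen as a bilinear form, an element $\lambda$ of $L_\Theta$ is given by one scalar $a$ and an arbitrary skew-symmetric matrix $\kappa$:
\[\lambda(e_k,\theta_i)=a(\delta_{k,i}-\delta_{k,i+1}),\qquad\lambda(f_k,\theta_i)=0,\qquad\lambda(e_k,e_i)=\kappa_{ki}.\]
The condition $\lambda{\bf1}=0$ reads $\kappa{\bf1}=0$. For $\kappa=0$ and $a\ne0$, the bivector $\pi_\lambda+\sum c_i\rho_{\theta_i}$ is, up to scalings, the quadratic bracket of the periodic Toda lattice. The function $\prod y_i/x_i$ is a Casimir of every such $\pi_\lambda$. So none of them is $T$-log-symplectic for a torus $T$ that fixes the $\rho_{\theta_i}$.

Take $a=1$ and $\kappa{\bf1}=0$, with $1$ and the free entries of $\kappa$ linearly independent over $\Q$. Let $w\neq0$ be a weight of a quadratic bivector such that $\lambda w$ is supported on the poles of $x^w$. Write $w=u+\sum p_i\theta_i$, with $u$ in the span of the $e_i$. If $x_k$ is not a pole, then $(\kappa u)_k+p_k-p_{k-1}=0$. This forces $p_k=p_{k-1}$ and $u\in\Q e_k+\Q\sum e_i$. There are at least two such $k$, and $w$ has degree zero, so $u=0$.

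The sequence $(p_i)$ is not constant, since $x^w$ has at most two poles. It therefore jumps exactly twice, at the two poles. Its two values are distinct nonnegative half-integers with sum $1$, hence equal to $0$ and $1$. The value $1$ cannot occur twice in a row, so $w$ is one of the $\theta_i$. Thus (H) holds and $S=\Theta$.

By Theorem \ref{proj}, we obtain for every $\ell\ge4$ a generically reduced irreducible component of the scheme of Poisson bivectors on $\PP^{2\ell-1}$, of dimension
\[2\ell(2\ell-1)+\binom{\ell-1}{2}+\ell+1.\]

\noindent{\bf 3. The role of (H).} Our results do not cover cocycles of a nonzero weight $w$ with $\lambda w=0$. Such cocycles can be obstructed. Take $n=5$, $\lambda=0$ and
\[\pi_1=x_3^2\,\p_1\w\p_2+x_5^2\,\p_3\w\p_4.\]
Then $d=0$, while $[\pi_1,\pi_1]$ is a nonzero multiple of $x_3x_5^2\,\p_1\w\p_2\w\p_4$.

Let $T$ be the torus that fixes both terms of $\pi_1$. It contains the homotheties, and the coordinates have distinct $T$-weights. Moreover, the weights of the two terms form a basis of the lattice of $T$-invariant weights. These are the two conditions under which a deformation theory is sought in \cite{LV}. They do not by themselves prevent obstructions. Theorem \ref{main} shows that neither of them is needed once the weights of the cocycle satisfy $\lambda w\ne0$.

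\begin{thebibliography}{MPS}

\bibitem[CL]{CL} D. Cerveau, A. Lins Neto, {\it Irreducible components of the space of holomorphic foliations of degree two in ${\bf CP}(n)$, $n\ge3$}, Ann. of Math. 143 (1996).

\bibitem[LV]{LV} Z. Liu, D. Voloshyn, {\it Belavin--Drinfeld bivectors and Poisson deformations}, arXiv:2611.21263.

\bibitem[LM]{LM} J.-H. Lu, M. Matviichuk, {\it Deformations of $T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, preprint, 2025.

\bibitem[MP]{MP} M. Masmoudi, N. Poncin, {\it On a general approach to the formal cohomology of quadratic Poisson structures}, J. Pure Appl. Algebra 208 (2007).

\bibitem[MPS]{MPS} M. Matviichuk, B. Pym, T. Schedler, {\it A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.

\bibitem[Mo]{Mo} P. Monnier, {\it Formal Poisson cohomology of quadratic Poisson structures}, Lett. Math. Phys. 59 (2002).

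\bibitem[Po]{Po} A. Polishchuk, {\it Algebraic geometry of Poisson brackets}, J. Math. Sci. 84 (1997).

\end{thebibliography}

\end{document}
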